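\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{Set membership with a few bit probes: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s(m,n,t)$ be the least number of bits in which every set of at
most $n$ elements from a universe of size $m$ can be stored so that
membership is decided by $t$ adaptive bit probes. We give a short,
self-contained proof of the main theorem of Garg and
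Radhakrishnan~\cite{GR15}, which bounds $s(m,n,2)$ from above and
below. Both exponents come out somewhat better than theirs.

\paragraph{For two probes ($t=2$):}
\begin{enumerate}
\item[(a)] $s(m,n,2)\le 12\,m^{1-\frac1{2n+2}}$. The proof orients a
  forest inside a greedily built graph.
\item[(b)] $s(m,n,2)\ge\frac1{44}\,m^{1-\frac1{\floor{n/4}+1}}$ for
  $n\ge4$. The proof applies the pigeonhole principle twice to the
  walks that leave one vertex.
\end{enumerate}

\paragraph{In general:} The three upper bounds of~\cite{GR15} for
$t\ge3$ all follow from one union bound, and lose their logarithmic
factors. In particular, $s(m,n,3)=O(\sqrt{mn})$.
\end{abstract}

\section{Introduction}

In the static set membership problem, a set $S\subseteq[m]$ with at
most $n$ elements is written into memory once, and we must afterwards
decide whether a given $x$ belongs to $S$ by reading a few bits. The
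characteristic vector of $S$ does this with one probe and $m$ bits.
The question is how much space further probes can save.

\begin{definition}
An \emph{$(m,n,s,t)$-scheme} consists of a string
$\phi(S)\in\{0,1\}^s$ for each $S\subseteq[m]$ with $|S|\le n$, and a
decision tree $T_x$ of depth at most $t$ for each $x\in[m]$, such that
$T_x$ outputs $1$ on $\phi(S)$ if $x\in S$, and $0$ otherwise. The
scheme is \emph{non-adaptive} if the locations read by $T_x$ depend
only on $x$. We write $s(m,n,t)$ for the least $s$ for which an
$(m,n,s,t)$-scheme exists. Throughout, $m,n\ge1$, and $\lg$ is the
binary logarithm.
\end{definition}

Buhrman, Miltersen, Radhakrishnan and Venkatesh~\cite{BMRV} began the
worst-case study of this trade-off. Alon and Feige~\cite{AF} showed
that $s(m,n,2)=o(m)$ when $n=o(\lg m)$, and asked how large $n$ can be
for such a saving to be possible. Garg and Radhakrishnan answered them
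with the following theorem.

\begin{theorem}[{\cite[Result 1]{GR15}}]\label{thm:GR}
There are constants $C_1,C_2>0$ such that, for all large $m$,
\[
s(m,n,2)\le C_1\,m^{1-\frac1{4n+1}},\qquad\text{and, if $n\ge4$,}\qquad
s(m,n,2)\ge C_2\,m^{1-\frac1{\floor{n/4}}}.
\]
\end{theorem}

Our aim is a simpler proof of this theorem. We obtain it in the
following form.

\begin{theorem}[Result 1]\label{thm:two}
For all $m$ and $n$:
\begin{enumerate}
\item[(a)] $s(m,n,2)\le 12\,m^{1-\frac1{2n+2}}$;
\item[(b)] if $n\ge4$, then
  $s(m,n,2)\ge\frac1{44}\,m^{1-\frac1{\floor{n/4}+1}}$.
\end{enumerate}
\end{theorem}

Since $2n+2\le4n+1$, this contains Theorem~\ref{thm:GR}, with constants
independent of $n$. The entire proof is in Sections~\ref{sec:ub}
and~\ref{sec:lb}, and it uses no outside result. The last two sections
are not needed for it; they recover the other results of~\cite{GR15}.

\begin{theorem}[Result 2]\label{thm:multi-ub}
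Let $t$ be odd.
\begin{enumerate}
\item[(a)] For $t\ge5$, there is a non-adaptive scheme with
  $O\bigl(t\,m^{\frac2{t-1}}n^{1-\frac2{t-1}}\bigr)$ bits.
\item[(b)] For $t\ge3$, we have
  $s(m,n,t)\le\exp(O(2^{t/2}))\,m^{\frac2{t+1}}n^{1-\frac2{t+1}}$. In
  particular, $s(m,n,3)=O(\sqrt{mn})$.
\end{enumerate}
\end{theorem}

In~\cite{GR15}, the bound in (a) has an extra factor $\lg(2m/n)$, and
the three-probe bound has an extra factor $\sqrt{\lg(2m/n)}$. The
general adaptive bound there has the leading factor
$\exp(e^{2t})\lg m$ and restricts the ranges of $n$ and $t$.

\begin{theorem}[{\cite[Result 5]{GR15}}]\label{thm:multi-lb}
If $t\ge3$ and $n\ge4^t$, then
$s(m,n,t)\ge\frac1{15}\,m^{\frac1{t-1}(1-\frac{4^t}{n})}$.
\end{theorem}

\paragraph{What is borrowed, what is new:}
Graphs of large girth were first used for two-probe schemes by Alon and
Feige. The upper bound of~\cite{GR15} translates storage into 2-SAT,
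analyses chains of implications, and builds its graph by random choice
and deletion. Dhamapurkar, Pawar and Radhakrishnan~\cite{DPR} later
found a neater query algorithm, in which the first probe reads the
direction of an edge. They obtain suitable directions from a coloured
breadth-first search and a long case analysis. We use their query
algorithm. Our observation is that no search is needed: the edges that
carry $S$ have at most $2n$ endpoints, and these induce a forest. (The
same set of endpoints is the starting point of a quantum scheme
in~\cite{DPR}.) The graph itself comes from the classical maximality
argument that goes back to Erd\H{o}s and Sachs~\cite{ES}.

For the lower bound, we take from~\cite{GR15} the idea of turning two
queries with a common first probe into an edge, and of forcing values
along such edges. The proof there needs two short \emph{cycles} through
a common vertex. One cannot prescribe that vertex, so it extracts
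cycles repeatedly, using the Moore bound of Alon, Hoory and
Linial~\cite{AHL}, until two of them meet. It also passes to a normal
form for schemes, and calls on a lower bound of~\cite{BMRV} to control
the parameters. We replace cycles by \emph{lassos}, walks that stop
when they first revisit a vertex. A lasso forces a value just as a
cycle does. But in a graph of large minimum degree \emph{every} vertex
starts a short lasso, by the usual count of non-backtracking walks. So
we choose the vertex first, and none of the steps just listed is
required. A pair of lassos is a relative of the bicycles that
Chv\'atal and Reed~\cite{CR} used for random 2-SAT.

For more probes, we follow~\cite{AF,GR15} in using Hall's theorem to
give elements private memory locations, and in steering a decision tree
through these locations. What is new is a single expansion property
that covers all potential false positives at once. It replaces the
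peeling argument, the Chernoff bounds and the three separate analyses
of~\cite{GR15}. The induction that proves Theorem~\ref{thm:multi-lb} is
theirs, and we include it only for completeness.

\subsection{Other related work}

For fixed $n\ge4$, the schemes of~\cite{DPR} use $O(m^{1-1/n})$ bits or
fewer. This is better than Theorem~\ref{thm:two}(a), and relies on
algebraic constructions of graphs of large girth. The authors note that
their orientation lemma ought to have a simple proof;
Remark~\ref{rem:DPR} gives one for bipartite graphs, the only case
their bounds need. Sharper lower bounds are known for some small values
of $n$; see, for example,~\cite{BK}. For fixed $t$, the bound in
Theorem~\ref{thm:multi-ub}(a) was recently proved by Baig, Kumar, Saw
and Tripathi~\cite{BKST}, also from a single expansion estimate. We
have not seen part (b) in the literature.

\section{Two-probe upper bound: Proof of Theorem~\ref{thm:two}(a)}
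\label{sec:ub}

\begin{definition}[Orientation scheme~\cite{DPR}]
Let $G=(V,E)$ be a simple graph with $N$ vertices and $M\ge1$ edges.
Put $K=\ceil{m/M}$, and regard the universe as a subset of
$E\times[K]$. The memory has one bit for each edge, which gives the
edge a direction, and an array of bits $B[v,i]$ for $v\in V$ and
$i\in[K]$. The query for $(e,i)$ reads the direction of $e$ and returns
$B[\mathrm{head}(e),i]$. This takes two probes and $M+NK$ bits.
\end{definition}

We need two lemmas.

\begin{lemma}\label{lm:store}
If $G$ has no cycle of length at most $2n$, then the orientation scheme
can store every set of size at most $n$.
\end{lemma}

\begin{lemma}\label{lm:greedy}
For every integer $d\ge2$, there is a graph on $N=2d^{2n}$ vertices
with no cycle of length at most $2n$, whose number of edges $M$
satisfies $Nd/4\le M\le Nd/2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:store}]
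Given $S$, let $W$ be the set of endpoints of the edges that occur in
elements of $S$. Since $|W|\le2n$, the subgraph induced by $W$ is a
forest. Direct each of its trees away from a root, direct the edges
with exactly one endpoint in $W$ away from $W$, and direct the other
edges arbitrarily. Each vertex of $W$ is now the head of at most one
edge.

Set $B[\mathrm{head}(e),i]=1$ for each $(e,i)\in S$, and set the rest
of $B$ to $0$. The query for $(e',i)$ returns $1$ exactly when
$\mathrm{head}(e')=\mathrm{head}(e)$ for some $(e,i)\in S$. Such a head
lies in $W$, so this happens exactly when $(e',i)\in S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:greedy}]
Start with $N$ isolated vertices. Add edges for as long as this is
possible without creating a degree above $d$ or a cycle of length at
most $2n$. At the end, any two vertices of degree less than $d$ are
within distance $2n-1$, or we could join them. So there are at most
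$1+d+\dots+d^{2n-1}\le N/2$ such vertices. All the others have degree
exactly $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(a)]
Let $d=\lfloor m^{1/(2n+2)}\rfloor\ge\frac12m^{1/(2n+2)}$. It suffices
to use at most $6m/d$ bits. If $d=1$, use the characteristic vector.
Otherwise, use the orientation scheme on the graph of
Lemma~\ref{lm:greedy}. Both $M$ and $N$ are at most $d^{2n+1}\le m/d$,
and $N/M\le4/d$. Hence the space is at most $M+N+Nm/M\le6m/d$.
\end{proof}

\begin{remark}\label{rem:DPR}
This remark is not used elsewhere. Suppose $G$ is bipartite with girth
at least $g$, and $n\le3g/4$ of its edges are marked. The orientation
lemma of~\cite{DPR} says that $G$ can be directed so that no marked
edge shares its head with another edge. If the marked edges have
distinct endpoints on one side of $G$, direct them towards that side
and all other edges away from it. If not, their set $W$ of endpoints
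has size at most $2n-2\le3g/2-2$. A connected graph with two cycles
contains either two cycles with at most one common vertex, or three
internally disjoint paths between two vertices. With girth at least
$g$, either of these needs at least $3g/2-1$ vertices. So each
component of the subgraph induced by $W$ has at most one cycle, and can
be directed with all in-degrees at most one. Direct the remaining edges
as in Lemma~\ref{lm:store}.
\end{remark}

\section{Two-probe lower bound: Proof of Theorem~\ref{thm:two}(b)}
\label{sec:lb}

Fix an $(m,n,s,2)$-scheme, and let $k=\floor{n/4}\ge1$. The query for
$x$ begins by reading some bit. It then returns a function $f_x$ of the
memory if that bit was $0$, and a function $g_x$ if it was $1$. Each of
$f_x$ and $g_x$ is a constant, a bit of the memory, or the negation of
a bit. There are $N=2s+2$ such functions.

\begin{definition}[Pair graph]
Split the elements into disjoint ordered pairs $(x,y)$ so that $x$ and
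$y$ have the same first probe, leaving at most $s$ elements unpaired.
The \emph{pair graph} has the $N$ functions above as its vertices, and
one edge for each pair $(x,y)$. We call $x$ and $y$ the \emph{ends} of
this edge; the end $x$ is attached to $f_x$ and the end $y$ to $g_y$.
Loops and parallel edges are allowed, and the degree of a vertex is the
number of ends attached to it.
\end{definition}

When a set $S$ is stored, each vertex takes a value in $\{0,1\}$. Call
an end $z$ \emph{right} if the value of its vertex is the correct
answer to the query for $z$. The common first probe of a pair $(x,y)$
reads either $0$, making $x$ right, or $1$, making $y$ right. Hence
\begin{equation}\label{eq:right}
\text{every edge has a right end.}
\end{equation}
This is all that we use about the scheme.

\begin{definition}[Lasso]
Consider a walk $v_0,\dots,v_\ell$ whose $i$-th step leaves $v_{i-1}$
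by the end $p_i$ and reaches $v_i$ by the other end $q_i$ of the same
edge. It is \emph{non-backtracking} if $p_{i+1}\ne q_i$ for all
$i<\ell$. A \emph{lasso from $v_0$} is a non-backtracking walk in which
$v_0,\dots,v_{\ell-1}$ are distinct and $v_\ell$ equals one of them.
\end{definition}

Thus a lasso is a path followed by one new edge that leads back to the
path. Its $2\ell$ ends are distinct, and at most three of them are
attached to any one vertex.

\subsection{Forcing}

\begin{lemma}\label{lm:force}
The pair graph does not contain two edge-disjoint lassos from the same
vertex, each of length at most $2k$.
\end{lemma}

\begin{proof}
Suppose there are two such lassos from $r$, with ends
$(p_i,q_i)_{i\le\ell}$ and $(p'_i,q'_i)_{i\le\ell'}$. Store the set
\[
S=\{p_1,\dots,p_\ell,\,q_\ell\}\cup\{q'_1,\dots,q'_{\ell'-1}\},
\]
which has $\ell+\ell'\le4k\le n$ elements.

Suppose $r$ has value $0$, and follow the first lasso. If $i<\ell$ and
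$v_{i-1}$ has value $0$, then $p_i\in S$ is not right. So $q_i$ is
right by~\eqref{eq:right}, and since $q_i\notin S$, the vertex $v_i$
has value $0$. Thus all vertices of this lasso have value $0$. Both
ends of its last edge are in $S$, so neither is right,
contradicting~\eqref{eq:right}.

If $r$ has value $1$, follow the second lasso. Membership in $S$ is
reversed there, so the same argument applies with $0$ and $1$
exchanged.
\end{proof}

\subsection{Counting}

\begin{lemma}\label{lm:lassos}
A multigraph with $N$ vertices and more than $N(N^{1/k}+4)$ edges
contains two edge-disjoint lassos from the same vertex, each of length
at most $2k$.
\end{lemma}

\begin{proof}
Let $d=N^{1/k}$. Repeatedly delete a vertex of degree at most $d+4$.
This cannot remove all the edges, so we are left with a non-empty graph
whose degrees all exceed $d+4$. Fix any vertex $r$ in it.

Since all degrees exceed $d+1$, there are more than $d^k=N$
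non-backtracking walks of length $k$ from $r$. Two of them finish at
the same vertex. Drop any final steps they have in common, then follow
one forwards and the other backwards. This is a non-backtracking walk
of positive length at most $2k$ that returns to $r$. Stopping it at its
first repeated vertex gives a lasso from $r$.

Delete the edges of this lasso. Each degree falls by at most three, and
so still exceeds $d+1$. The previous paragraph now gives a second lasso
from $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(b)]
The pair graph has at least $(m-s)/2$ edges. By Lemmas~\ref{lm:force}
and~\ref{lm:lassos}, it has at most $N(N^{1/k}+4)\le5N^{1+1/k}$ edges.
Since $N\le4s$, we get
\begin{equation}\label{eq:two}
m\le11\,(4s)^{1+1/k}\le(44s)^{1+1/k}.
\end{equation}
Therefore $s\ge\frac1{44}m^{1-\frac1{k+1}}$.
\end{proof}

\section{General upper bounds: Proof of Theorem~\ref{thm:multi-ub}}

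Let $h\ge1$ and $D\ge h+2$ be integers, and put $\beta=D-h-1$.

\begin{definition}[Admissible layout]
A \emph{layout} gives each $x\in[m]$ a list of $D$ \emph{slots}, and
maps each slot to a \emph{cell} in $[N]$. For $R\subseteq[m]$, let
$\Gamma(R)$ be the set of cells to which the slots of its elements are
mapped. Call $R$ \emph{crowded} if there is a set $Z$ of at most $Dn$
cells such that each element of $R$ has at least $h$ slots mapped into
$Z$. The layout is \emph{admissible} if $|\Gamma(R)|\ge\beta|R|$ for
every crowded $R$.
\end{definition}

\begin{lemma}\label{lm:layout}
There is an admissible layout with
$N=\bigl\lceil(60^D\,m\,(Dn)^h)^{1/(h+1)}\bigr\rceil$.
\end{lemma}

\begin{proof}
Map the slots to cells uniformly and independently. Suppose a crowded
set $R$ of size $r\ge1$ violates the condition. Then $L=\Gamma(R)$ has
size $\ell\le\beta r$, and we may take $Z\subseteq L$. For given $r$
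and $\ell$, the number of ways to choose $R$, $L$, $Z$, and $h$
designated slots of each element of $R$ is at most
\[
(em/r)^r\,(eN/\ell)^\ell\,2^\ell\,2^{Dr}.
\]
The probability that the designated slots land in $Z$ and the other
slots of $R$ land in $L$ is at most
\[
(Dn/N)^{hr}(\ell/N)^{(\beta+1)r}
\le(Dn/N)^{hr}\,(\ell/N)^{\ell}\,(Dr/N)^r.
\]
We multiply these bounds and sum, using
$\sum_{\ell\le\beta r}(2e)^\ell\le(2e)^{Dr}$ and
$eD(4e)^D\le(4e^2)^D<30^D$. The probability that the layout is not
admissible is at most
\[
\sum_{r\ge1}\left(\frac{eD\,(4e)^D\,m\,(Dn)^h}{N^{h+1}}\right)^r
\le\sum_{r\ge1}2^{-Dr}<1.\qedhere
\]
\end{proof}

Fix such a layout and a set $S$ of size at most $n$. Let $Z=\Gamma(S)$,
and let $R$ consist of \emph{all} elements with at least $h$ slots
mapped into $Z$. Then $S\subseteq R$, and every $R'\subseteq R$ is
crowded, so $|\Gamma(R')|\ge\beta|R'|$. Apply Hall's marriage theorem
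to $\beta$ copies of each element of $R$. It lets us declare $\beta$
slots of each $x\in R$ \emph{private}, in such a way that no two
private slots are mapped to the same cell. Each $x\in R$ has just $h+1$
slots that are not private.

\begin{proof}[Proof of Theorem~\ref{thm:multi-ub}(a)]
Take $D=t$ and $h=(t-3)/2$, so that $\beta=(t+1)/2$. Each cell holds
one bit, and a query returns the majority of the bits in its $t$ slots.
Write $1$ in the private slots of the elements of $S$, and $0$ in all
other cells. An element of $R$ is answered correctly because its
private slots form a majority. An element outside $R$ sees fewer than
$h$ ones, because all the ones lie in $Z$. Since $D/(h+1)\le5/2$, the
space is $N=O\bigl(t\,m^{\frac2{t-1}}n^{1-\frac2{t-1}}\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi-ub}(b)]
Write $t=2h+1$. Take a complete binary tree of height $h+1$, with one
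slot at each internal node and $h$ slots at each leaf. Thus
$D=(h+1)2^{h+1}-1$. The memory consists of two arrays $A$ and $B$, each
with one bit per cell. A query walks from the root to a leaf, directed
by the bits of $A$ in its internal slots. It then returns the AND of
the bits of $B$ in its $h$ slots at that leaf.

Let $x\in R$. Suppose a subtree of height $j$ contains at most $j$
non-private slots of $x$. We claim that the private internal slots of
$x$ in it can be set so that, whatever the other bits are, a walk
entering this subtree ends at a leaf whose slots are all private. This
is clear for $j=0$, so let $j\ge1$. If the slot at its root is not
private, apply induction to both children. If it is private, point it
to a child whose subtree has at most $\floor{j/2}\le j-1$ non-private
slots, and apply induction there.

Set $A$ in this way for every $x\in R$, with $j=h+1$. In $B$, write $1$
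in the private leaf slots of the elements of $S$, and $0$ elsewhere.
Every element of $R$ is then answered correctly. All the ones of $B$
lie in $Z$, so an element outside $R$ cannot read $h$ of them, and is
also answered correctly. Since $D/(h+1)<2^{h+1}$, the space is
\[
2N\le2\ceil{60^{2^{h+1}}D\,m^{\frac1{h+1}}n^{\frac h{h+1}}}
\le\exp(O(2^{t/2}))\,m^{\frac2{t+1}}n^{1-\frac2{t+1}}.\qedhere
\]
\end{proof}

\section{General lower bound: Proof of Theorem~\ref{thm:multi-lb}}

Fix $s\ge1$, and let $\mu_t(n)$ be the largest $m$ for which an
$(m,n,s,t)$-scheme exists; it lies between $1$ and $2^s$. For $n\ge2$,
put $\mu=\mu_{t-1}(\floor{n/2})$. We claim that $\mu_t(n)\le3s\mu$.

Otherwise, in some $t$-probe scheme, one location is the first probe of
at least $3\mu+1\ge2(\mu+1)$ elements. Choose disjoint sets $U_0$ and
$U_1$ of $\mu+1$ such elements each. For $b\in\{0,1\}$, consider the
trees that remain for the elements of $U_b$ after the first probe reads
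$b$. By the definition of $\mu$, there is a set $S_b\subseteq U_b$ of
size at most $n/2$ for which no memory content makes all these trees
correct. Then $S_0\cup S_1$ cannot be stored, a contradiction.

Now let $t\ge3$, $n\ge4^t$ and $k=\floor{n/2^t}\ge n/4^t$. Applying the
claim $t-2$ times and then~\eqref{eq:two}, we get
\[
\mu_t(n)\le(3s)^{t-2}\cdot11\,(4s)^{1+1/k}\le(15s)^{t-1+1/k}.
\]
The theorem follows, because
$\frac1{t-1+1/k}\ge\frac1{t-1}\bigl(1-\frac1k\bigr)
\ge\frac1{t-1}\bigl(1-\frac{4^t}n\bigr)$.\qed

\end{document}
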